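\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\emax}{\eta_{\rm max}}
\newcommand{\etot}{\eta_{\rm tot}}

\title{Glauber theorem for quantum sources in dark-matter axion and graviton detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The generalized Glauber theorem gives the state of a linear detector driven by a classical source as a displacement of its source-free state.
We remove the assumption that the source is classical.
For an arbitrary state of a quantized axion or graviton field, the detector state is an exact mixture of displaced states.
At conversion efficiency $\eta<1/3$, the part left after removing the displacement contains on average at most $\eta^2/(1-3\eta)$ quanta per mode.
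This bound is independent of the occupation, the entanglement and the number of the source modes.
Its leading coefficient is optimal, whereas classical amplitudes obtained by measuring the source reach only order $\eta$.
Squeezing, mode mixing and thermal noise in the detector enter through an explicit efficiency matrix.
It follows that no measurement on $M$ output modes, however collective, separates a quantum source from all classical ones with an advantage above $\eta\sqrt{M/(1-3\eta)}$.
For an ideal detector and the most favorable source, the error of the best test decays as $\exp[-\Theta(M\eta^2)]$.
A passive haloscope with peak efficiency $\eta_0$ and linewidth $\kappa$ therefore needs a time of order $1/(\eta_0^2\kappa)$ to reveal nonclassicality, for every axion state.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}
Quantum optics has become a working tool of particle physics.
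Squeezed light is injected into gravitational-wave interferometers~\cite{LIGO}, and dark-matter axion searches use squeezed receivers~\cite{HAYSTAC} and microwave photon counters~\cite{Braggio}.
The detector in these experiments is treated quantum mechanically, while the wave that drives it is usually a c-number.

The response to such a drive is known exactly.
Glauber showed that a classical current radiates a coherent state~\cite{Glauber}.
With quadratic terms in the Hamiltonian, the evolution is a product of displacement, squeeze and rotation operators~\cite{Schumaker,MaRhodes}.
Br\k{e}czewski, Kamada and Miyazaki~\cite{BKM} recently brought this generalized Glauber theorem to axion and graviton physics.
They derived linear equations for its parameters and, for a thermal axion detector, a positive probability density suitable for Monte Carlo simulation.
Their source is classical by assumption.

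The actual source is a quantum field, and its state need not be a mixture of coherent states.
Squeezed states have been discussed both for axions~\cite{Kopp} and for gravitons~\cite{PWZ}.
Ref.~\cite{CDR} pointed out that the signatures of such states are suppressed by the conversion efficiency $\eta$.
Ref.~\cite{Bao1} found that of order $1/\eta^2$ shots are needed to observe sub-Poissonian statistics in a haloscope.
Ref.~\cite{Bao2} treated many further observables, and gave a general argument that a classical ensemble reproduces any single-cavity measurement up to terms of higher order in the coupling.
Refs.~\cite{Bao3,Miyauchi} reached similar conclusions for continuous readout and for gravitational-wave sources.

There remains a gap between these results and a statement about a whole experiment.
An error of order $\eta$ in each mode could add up to order one after $1/\eta$ modes, far earlier than the $1/\eta^2$ of the known examples.
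Moreover, the source may be entangled across all the modes, and the output may be measured jointly.
The closest rigorous result known to us is the finite de Finetti theorem of Jeronimo, Wu and Xu~\cite{JWX}, which improves on Ref.~\cite{CKMR}.
It states that $t$ out of $N$ bosons with $d$ levels are within trace distance $4t\sqrt{d-1}/N$ of a mixture of product states.
In the limit $t/N\to\eta$ with $d=M+1$, this corresponds to a distance $4\eta\sqrt M$ for $M$ modes with equal efficiencies.
It is an approximation, and it becomes empty for $M\gtrsim1/\eta^2$.

In this paper we prove an exact representation, valid for any number of modes.
The detector state is a mixture of Glauber displacements acting on residual states with at most $\eta^2/(1-3\eta)$ quanta per mode on average.
The coefficient of $\eta^2$ cannot be lowered.
The representation improves the above distance to $\eta\sqrt{M/(1-3\eta)}$, covers unequal efficiencies and general linear detectors, and determines the order of the error exponent for $M\gg1/\eta^2$.
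We take from Ref.~\cite{JWX} the idea of testing an eigenvalue equation on the product vector of largest overlap.
That work also uses a symmetry test to treat many particles.
Here the factors of the product vector are entire multimode fields, and a penalty on their differences turns the method into an exact decomposition.

The paper proceeds as follows.
Section~\ref{sec:def} collects the tools from quantum optics.
In section~\ref{sec:thm} we state and prove the theorem, work out special cases, and compare it with the naive choice of a classical ensemble.
Section~\ref{sec:app} applies it to tests of nonclassicality and to haloscopes.
We conclude in section~\ref{sec:concl}.
Two technical steps are placed in the appendices.

\section{Definitions and Properties}\label{sec:def}
\subsection{Displacement operator and classical states}
We consider finitely many modes, as in Ref.~\cite{BKM}; none of our constants will depend on their number.
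The annihilation operators form a column $\hat a$, and $\hat n=\sum_j\hat a_j^\dagger\hat a_j$ is the total number operator.
We write $\Tr$ for the trace over Fock space and $\tr$ for the trace over mode indices.
The displacement operator and the coherent states are
\begin{align}
\hat D(\alpha)=\exp\Big[\sum_j\big(\alpha_j\hat a_j^\dagger-\alpha_j^*\hat a_j\big)\Big]\,,\qquad |\alpha\rangle=\hat D(\alpha)|0\rangle\,.
\end{align}
A state is called classical if it is a mixture of coherent states~\cite{Glauber,Sudarshan}.

Any state $\hat\rho$ is determined by its normally ordered characteristic function
\begin{align}
\chi_{\rho}(\zeta)=e^{|\zeta|^2/2}\,\Tr\Big[\hat\rho\,\exp\Big(i\sum_j\big(\zeta_j^*\hat a_j+\zeta_j\hat a_j^\dagger\big)\Big)\Big]\,.
\end{align}
Its occupation matrix is $N(\hat\rho)_{jk}=\Tr(\hat\rho\,\hat a_k^\dagger\hat a_j)$.
For a unit vector $v$ we define the mean field and the fluctuation matrix by
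\begin{align}
\alpha(v)_j=\langle v|\hat a_j|v\rangle\,,\qquad \Gamma(v)=N(|v\rangle\langle v|)-\alpha(v)\alpha(v)^\dagger\,.
\end{align}
The centered vector $\hat D(-\alpha(v))v$ has occupation matrix $\Gamma(v)$, so $\Gamma(v)=0$ only for coherent states.
The number $\tr\Gamma(v)$ is the total noise in excess of the vacuum~\cite{Hillery}.
Its smallest average over the pure-state decompositions of a mixed state is, up to normalization, the nonclassicality measure of Refs.~\cite{Kwon,Yadin}.

\subsection{Loss channel}
Let $T$ be a possibly rectangular matrix with $T^\dagger T\le I$.
The loss channel $\cL_T$ mixes the input modes passively with vacuum modes and keeps outputs whose transfer matrix is $T$.
Equivalently,
\begin{align}
\chi_{\cL_T(\rho)}(\zeta)=\chi_\rho(T^\dagger\zeta)\,.
\end{align}
From this definition one reads off
\begin{align}
&\cL_S\circ\cL_T=\cL_{ST}\,,\qquad N\big(\cL_T(\hat\rho)\big)=T\,N(\hat\rho)\,T^\dagger\,,\notag\\
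&\cL_T\big(\hat D(\beta)\hat\rho\hat D^\dagger(\beta)\big)=\hat D(T\beta)\,\cL_T(\hat\rho)\,\hat D^\dagger(T\beta)\,.
\label{eq:loss}
\end{align}
A number in the subscript denotes that multiple of the identity matrix.
Since $\cL_{1/\sqrt2}$ loses each quantum with probability $1/2$,
\begin{align}
\langle0|\cL_{1/\sqrt2}(\hat\rho)|0\rangle=\Tr\big(\hat\rho\,2^{-\hat n}\big)\,.
\label{eq:half}
\end{align}
The eigenvalues $\eta_j$ of $TT^\dagger$ are the conversion efficiencies.
We write
\begin{align}
\emax=\max_j\eta_j\,,\qquad \etot=\sum_j\eta_j\,.
\end{align}

\subsection{Trace distance and fidelity}
The trace distance and the fidelity are
\begin{align}
d(\hat\rho,\hat\sigma)=\frac12\|\hat\rho-\hat\sigma\|_1\,,\qquad F(\hat\rho,\hat\sigma)=\big\|\hat\rho^{1/2}\hat\sigma^{1/2}\big\|_1^2\,.
\end{align}
The probability of any event in any measurement differs between the two states by at most $d$.
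We use the following standard facts~\cite{NC}: $d$ is jointly convex, $\sqrt F$ is jointly concave, a channel can neither increase $d$ nor decrease $F$, and $d\le\sqrt{1-F}$.
In particular,
\begin{align}
d\big(\hat\tau,|0\rangle\langle0|\big)\le\sqrt{1-\langle0|\hat\tau|0\rangle}\le\sqrt{\tr N(\hat\tau)}\,.
\label{eq:vac}
\end{align}

\section{Generalized Glauber theorem for quantum sources}\label{sec:thm}
A coherent source $|\beta\rangle$ is mapped by $\cL_T$ to the displaced vacuum $|T\beta\rangle$.
Our main result is that this form survives for every source, with the vacuum replaced by a state very close to it.

\emph{Let $\emax<1/3$. For every source state $\hat\rho$ there is a probability distribution of pairs $(\beta,\hat\tau)$, with $\beta$ a vector of source amplitudes and $\hat\tau$ a state of the output modes, such that}
\begin{align}
\cL_T(\hat\rho)&=\Ex\big[\hat D(T\beta)\,\hat\tau\,\hat D^\dagger(T\beta)\big]\,,\label{eq:main1}\\
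\Ex\big[N(\hat\tau)\big]&\le\frac{\emax}{1-3\emax}\,TT^\dagger\,.\label{eq:main2}
\end{align}
Here $\Ex$ is the average over the pairs, and \eqref{eq:main2} is an inequality between Hermitian matrices.
Nothing is assumed about $\hat\rho$, not even finite energy.

We first show that every linear detector reduces to a loss channel, and then prove \eqref{eq:main1} and \eqref{eq:main2}.

\subsection{Hamiltonian and Heisenberg equation}\label{sec:ham}
We take the interaction-picture Hamiltonian of Ref.~\cite{BKM} with $\hbar=1$, and promote its drive to an operator built from source modes $\hat c$:
\begin{align}
\hat H_I(t)&=i\sum_i\big(\hat f_i\hat a_i^\dagger-\hat f_i^\dagger\hat a_i\big)+\frac i2\sum_{i,j}\big(g_{ij}^*\hat a_i\hat a_j-g_{ij}\hat a_i^\dagger\hat a_j^\dagger\big)+\sum_{i,j}h_{ij}\hat a_i^\dagger\hat a_j\,,\notag\\
\hat f_i&=\sum_j\big(k_{ij}\hat c_j+l_{ij}\hat c_j^\dagger\big)\,.
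\end{align}
The matrices $g=g^T$, $h=h^\dagger$, $k$ and $l$ are arbitrary functions of time.
The modes $\hat a$ include any baths and transmission lines.
They start in a Gaussian state of zero mean, for instance a thermal or squeezed state, independent of the source.
With $\hat a^\dagger$ and $\hat c^\dagger$ denoting columns of creation operators, the Heisenberg equations are
\begin{align}
\frac{d\hat a}{dt}=-ih\hat a-g\hat a^\dagger+k\hat c+l\hat c^\dagger\,,\qquad
\frac{d\hat c}{dt}=-k^\dagger\hat a+l^T\hat a^\dagger\,.
\label{eq:heis}
\end{align}
The second equation is the back-reaction on the source, which we keep exactly.

Suppose that $m$ detector modes are read out at the final time, and collect their $2m$ quadratures in $\hat R$.
Because \eqref{eq:heis} is linear, its solution has the form
\begin{align}
\hat R=Z\hat c+Z^*\hat c^\dagger+\hat R_{\rm det}\,,
\end{align}
where $\hat c$ now stands for the initial source operators and $\hat R_{\rm det}$ is linear in the initial detector operators.
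When the source is in its vacuum, the correlation matrix $C_{rs}=\langle\hat R_r\hat R_s\rangle$ is
\begin{align}
C=ZZ^\dagger+C_{\rm det}\,,\qquad (C_{\rm det})_{rs}=\langle\hat R_{{\rm det},r}\hat R_{{\rm det},s}\rangle\,.
\end{align}
The matrix $C_{\rm det}$ is Hermitian and non-negative, so $ZZ^\dagger\le C$.
Taking inverses on the range of $C$, we find that
\begin{align}
T=C^{-1/2}Z
\label{eq:T}
\end{align}
satisfies $T^\dagger T\le I$ and $C^{1/2}T=Z$.
The efficiency matrix $T^\dagger T=Z^\dagger C^{-1}Z$ has the form of the Fisher matrix of Ref.~\cite{YL}.

Let $\cE(\hat\rho)$ be the state of the readout modes.
For real $\xi$, independence and Gaussianity of the detector give
\begin{align}
\Tr\big[\cE(\hat\rho)\,e^{i\xi\cdot\hat R}\big]=\chi_\rho(Z^\dagger\xi)\,e^{-\xi^TC\xi/2}\,.
\label{eq:char}
\end{align}
Now introduce $2m$ auxiliary modes $\hat e$ and the operators
\begin{align}
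\hat R'=C^{1/2}\hat e+(C^{1/2})^*\hat e^\dagger\,.
\end{align}
They obey $[\hat R'_r,\hat R'_s]=C_{rs}-C_{sr}=[\hat R_r,\hat R_s]$.
They are therefore the quadratures of $m$ modes, obtained from $\hat e$ by a Bogoliubov transformation.
Let $\cG$ be the channel that performs this transformation and discards the other $m$ modes.
In a state $\hat\tau$ of the auxiliary modes,
\begin{align}
\langle e^{i\xi\cdot\hat R'}\rangle=\chi_\tau(C^{1/2}\xi)\,e^{-\xi^TC\xi/2}\,.
\end{align}
For $\hat\tau=\cL_T(\hat\rho)$ this equals \eqref{eq:char}, because $T^\dagger C^{1/2}=Z^\dagger$.
Hence
\begin{align}
\cE=\cG\circ\cL_T\,.
\label{eq:factor}
\end{align}

A displacement of $\hat e$ by $T\beta$ shifts $\hat R'$ by $Z\beta+Z^*\beta^*$.
We call the corresponding complex amplitude of the readout modes $\alpha_\beta$.
Then \eqref{eq:main1} becomes
\begin{align}
\cE(\hat\rho)=\Ex\big[\hat D(\alpha_\beta)\,\cG(\hat\tau)\,\hat D^\dagger(\alpha_\beta)\big]\,,
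\label{eq:general}
\end{align}
while a coherent source gives
\begin{align}
\cE(|\beta\rangle\langle\beta|)=\hat D(\alpha_\beta)\,\cG(|0\rangle\langle0|)\,\hat D^\dagger(\alpha_\beta)\,.
\end{align}
The last expression is the classical-source result, with the $\beta$-independent back-reaction included in $\cG(|0\rangle\langle0|)$.
It reduces to the theorem of Ref.~\cite{BKM} when $k,l\to0$ at fixed $f=k\beta+l\beta^*$.

For a passive thermal detector, meaning $g=l=0$ and a thermal initial state, there is a simpler factorization.
The readout operators are $\hat b=T\hat c+\dots$, where the dots contain only detector annihilation operators.
Their characteristic function is $\chi_\rho(T^\dagger\zeta)\,e^{-\zeta^\dagger\mathcal N\zeta}$, with $\mathcal N$ the source-free occupation matrix.
Thus \eqref{eq:factor} holds with this ordinary transfer matrix $T$, and $\cG$ is a random Gaussian displacement of covariance $\mathcal N$.
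We use this choice for passive detectors below.
At zero temperature it gives $\cE=\cL_T$.

\subsection{Mixture of displaced states}\label{sec:proof}
The heart of the proof is the case $T=I/\sqrt K$ with an integer $K\ge3$.
Let the source have $M$ modes, whose operators we denote by $\hat a$ in this subsection.
We first assume that $\hat\rho$ is supported on the finite-dimensional space $\cH$ of states with at most $n_0$ quanta.
The output $\hat\rho_K=\cL_{1/\sqrt K}(\hat\rho)$ is then supported on $\cH$ as well.
Define
\begin{align}
\epsilon_K=\frac1{K(K-2)}\,,\qquad s_K=\frac{K(K-2)}{2(K-1)^2}\,.
\end{align}
We claim that for every Hermitian operator $\hat W$ on $\cH$ and every $M\times M$ matrix $G\ge0$, there is a unit vector $v\in\cH$ with
\begin{align}
\Tr(\hat W\hat\rho_K)\le\langle v|\hat W|v\rangle-\tr\big[G\big(\Gamma(v)-\epsilon_KI\big)\big]\,.
\label{eq:key}
\end{align}
A passive change of the mode basis preserves $\cH$ and commutes with $\cL_{1/\sqrt K}$.
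We may therefore take $G$ diagonal, with entries $G_j\ge0$.

To prove \eqref{eq:key}, split the source evenly into $K$ copies with operators $\hat a^{(1)},\dots,\hat a^{(K)}$.
This is the standard extension of a loss channel~\cite{LKAW}.
The splitting is the isometry $\hat V$ that maps vacuum to vacuum and replaces $\hat a_j^\dagger$ by $K^{-1/2}\sum_r\hat a_j^{(r)\dagger}$.
It maps $\cH$ into the permutation-symmetric subspace $\cH_K$ of $\cH^{\otimes K}$.
Each copy is left in the state $\hat\rho_K$, and
\begin{align}
\hat\Delta_j\hat V=0\,,\qquad \hat\Delta_j=\hat a_j^{(1)}-\hat a_j^{(2)}\,.
\label{eq:constraint}
\end{align}
Define a Hermitian operator $\hat O$ on $\cH_K$ through its matrix elements
\begin{align}
\langle\Psi'|\hat O|\Psi\rangle=\langle\Psi'|\hat W^{(1)}|\Psi\rangle-\frac1{2s_K}\sum_jG_j\,\langle\hat\Delta_j\Psi'|\hat\Delta_j\Psi\rangle\,.
\label{eq:O}
\end{align}
By \eqref{eq:constraint}, the second term vanishes in the state $\hat V\hat\rho\hat V^\dagger$.
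The largest eigenvalue $\lambda$ of $\hat O$ therefore satisfies
\begin{align}
\Tr(\hat W\hat\rho_K)\le\lambda\,.
\label{eq:variational}
\end{align}

Let $\Psi$ be an eigenvector for $\lambda$, and choose a unit vector $v\in\cH$ that maximizes $|\langle v^{\otimes K}|\Psi\rangle|$.
The maximum is positive because the vectors $v^{\otimes K}$ span $\cH_K$.
We rescale $\Psi$ so that $\langle v^{\otimes K}|\Psi\rangle=1$.
Appendix~\ref{sec:overlap} shows that, for all Fock vectors $x$ and $y$ orthogonal to $v$,
\begin{align}
\langle x\otimes v^{\otimes(K-1)}|\Psi\rangle&=0\,,\label{eq:first}\\
|B(x,y)|&\le\frac{\|x\|^2}2+\frac{\|y\|^2}{2(K-1)^2}\,,\label{eq:second}
\end{align}
where $B(x,y)=\langle x\otimes y\otimes v^{\otimes(K-2)}|\Psi\rangle$.

We now evaluate $\lambda=\langle v^{\otimes K}|\hat O|\Psi\rangle$ term by term.
By \eqref{eq:first}, an operator acting on a single copy contributes only its expectation value in $v$:
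\begin{align}
\langle v^{\otimes K}|\hat W^{(1)}|\Psi\rangle=\langle v|\hat W|v\rangle\,,\qquad
\langle v^{\otimes K}|\hat a_j^{(1)\dagger}\hat a_j^{(1)}|\Psi\rangle=\Gamma_{jj}+|\alpha_j|^2\,,
\end{align}
with $\alpha=\alpha(v)$ and $\Gamma=\Gamma(v)$.
For the term that involves two copies, write
\begin{align}
\hat a_jv=\alpha_jv+x_j\,,\qquad \hat a_j^\dagger v=\alpha_j^*v+y_j\,.
\end{align}
Both $x_j$ and $y_j$ are orthogonal to $v$.
We have $\|x_j\|^2=\Gamma_{jj}$, and the commutation relation gives $\|y_j\|^2=\Gamma_{jj}+1$.
Using \eqref{eq:first} again,
\begin{align}
\langle v^{\otimes K}|\hat a_j^{(1)\dagger}\hat a_j^{(2)}|\Psi\rangle
=\langle\hat a_jv\otimes\hat a_j^\dagger v\otimes v^{\otimes(K-2)}|\Psi\rangle
=|\alpha_j|^2+B(x_j,y_j)\,.
\end{align}
The mean field cancels in the difference of the last two matrix elements.
This is the reason why the occupation of the source drops out.
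By permutation symmetry,
\begin{align}
\frac12\langle\hat\Delta_jv^{\otimes K}|\hat\Delta_j\Psi\rangle=\Gamma_{jj}-B(x_j,y_j)\,,
\end{align}
and \eqref{eq:second} bounds its real part:
\begin{align}
\Gamma_{jj}-\operatorname{Re}B(x_j,y_j)\ge\frac{\Gamma_{jj}}2-\frac{\Gamma_{jj}+1}{2(K-1)^2}=s_K\big(\Gamma_{jj}-\epsilon_K\big)\,.
\end{align}
Since $\lambda$ is real, \eqref{eq:O} gives $\lambda\le\langle v|\hat W|v\rangle-\sum_jG_j(\Gamma_{jj}-\epsilon_K)$.
Together with \eqref{eq:variational}, this proves \eqref{eq:key}.

Next we convert \eqref{eq:key} into a decomposition.
Let $\mathcal C$ be the set of pairs
\begin{align}
\Big(\sum_ip_i|v_i\rangle\langle v_i|\,,\ \sum_ip_i\Gamma(v_i)+X\Big)\,,
\end{align}
where $\{p_i\}$ is a finite probability distribution, the $v_i\in\cH$ are unit vectors, and $X\ge0$.
It is the sum of a compact convex set and a closed convex cone in a finite-dimensional real space, so it is closed and convex.
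Suppose that $(\hat\rho_K,\epsilon_KI)$ does not belong to $\mathcal C$.
A separating hyperplane then provides Hermitian $\hat W$ and $G$ such that
\begin{align}
\Tr(\hat W\hat\rho_K)-\epsilon_K\tr G>\langle v|\hat W|v\rangle-\tr\big[G\big(\Gamma(v)+X\big)\big]
\end{align}
for all unit $v\in\cH$ and all $X\ge0$.
Because $X$ is unbounded, $G\ge0$.
Setting $X=0$ contradicts \eqref{eq:key}.
Hence $(\hat\rho_K,\epsilon_KI)\in\mathcal C$.
Centering each $v_i$, we obtain a distribution of amplitudes $\alpha$ and unit vectors $u$ with
\begin{align}
\hat\rho_K=\Ex\big[\hat D(\alpha)|u\rangle\langle u|\hat D^\dagger(\alpha)\big]\,,\qquad
\Ex\big[N(|u\rangle\langle u|)\big]\le\epsilon_KI\,.
\label{eq:uniform}
\end{align}
The constant does not depend on $n_0$, and appendix~\ref{sec:cutoff} extends \eqref{eq:uniform} to every state $\hat\rho$.

Finally, let $T\ne0$ be general, and let $K\ge3$ be the integer part of $1/\emax$.
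The matrix $S=\sqrt K\,T$ obeys $S^\dagger S\le I$, and $\cL_T=\cL_S\circ\cL_{1/\sqrt K}$.
Apply $\cL_S$ to \eqref{eq:uniform} and use \eqref{eq:loss}.
This gives \eqref{eq:main1} with $\beta=\sqrt K\alpha$ and $\hat\tau=\cL_S(|u\rangle\langle u|)$, and
\begin{align}
\Ex\big[N(\hat\tau)\big]\le\epsilon_KSS^\dagger=\frac{TT^\dagger}{K-2}\,.
\end{align}
Since $K-2>1/\emax-3$, we arrive at \eqref{eq:main2}.
The case $T=0$ is trivial, so the proof is complete.

\subsection{Special cases}
Three examples show that the coefficient in \eqref{eq:main2} is optimal, that the mixture can be explicit, and that the efficiency of a squeezed detector must be computed from \eqref{eq:T}.

\subsubsection{One quantum in each source mode}\label{sec:fock}
Choose the mode bases so that $T$ is diagonal, with entries $\sqrt{\eta_j}$, and put one quantum in each source mode.
The output has at most one quantum in each mode.
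In any representation \eqref{eq:main1}, the same must hold almost surely for $\hat\omega=\hat D(T\beta)\hat\tau\hat D^\dagger(T\beta)$.
Let $q_j=\Tr(\hat\omega\,\hat a_j^\dagger\hat a_j)$.
For a two-level system $|\Tr(\hat\omega\hat a_j)|^2\le q_j(1-q_j)$, and so
\begin{align}
N(\hat\tau)_{jj}\ge q_j-|\Tr(\hat\omega\hat a_j)|^2\ge q_j^2\,.
\end{align}
Since $\Ex[q_j]=\eta_j$, convexity gives
\begin{align}
\Ex\big[N(\hat\tau)_{jj}\big]\ge\eta_j^2\,.
\end{align}
For $M$ equal efficiencies $\eta$, the least achievable residual number thus obeys
\begin{align}
M\eta^2\ \le\ \sup_{\hat\rho}\ \inf\ \Ex\big[\tr N(\hat\tau)\big]\ \le\ \frac{M\eta^2}{1-3\eta}\,,
\label{eq:sharp}
\end{align}
where the infimum runs over the representations \eqref{eq:main1}.
This determines the largest value of the measure of Refs.~\cite{Kwon,Yadin} after strong loss, to leading order in $\eta$ and uniformly in $M$.

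\subsubsection{Squeezed gravitons}
Take one centered Gaussian source mode with principal quadrature variances $V_x<1$ and $V_p\ge1/V_x$, in units of the vacuum variance.
The output variances are $V_x'=1-\eta+\eta V_x$ and $V_p'=1-\eta+\eta V_p\ge1/V_x'$.
We can choose $\hat\tau$ to be the squeezed vacuum with variances $V_x'$ and $1/V_x'$.
The displacement is then a Gaussian variable along $p$ with variance $V_p'-1/V_x'$, and
\begin{align}
N(\hat\tau)=\frac{(1-V_x')^2}{4V_x'}\le\frac{\eta^2}{4(1-\eta)}\,.
\end{align}
However strongly the gravitons are squeezed, the residual is at most about a quarter of that left by a single graviton.

\subsubsection{Squeezed detector}\label{sec:sqdet}
Let $\hat b=\sqrt\eta\,\hat c+\sqrt{1-\eta}\,\hat a$, where $\hat a$ starts in a thermal state of occupation $\bar n>0$ squeezed by $r$.
The quantity $Z^\dagger C^{-1}Z$ is unchanged by invertible linear combinations of the readout operators.
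In terms of the annihilation and creation operators that undo the squeezing, $Z=\sqrt\eta\,(\cosh r,\sinh r)^T$ and $C_{\rm det}=(1-\eta)\,{\rm diag}(1+\bar n,\bar n)$.
Therefore
\begin{align}
T^\dagger T=\frac{z}{1+z}\,,\qquad z=\frac\eta{1-\eta}\left(\frac{\cosh^2r}{1+\bar n}+\frac{\sinh^2r}{\bar n}\right)\,.
\end{align}
This is small if $\eta\cosh^2r\ll1$ and $\eta\sinh^2r\ll\bar n$.

For a pure squeezed detector, $\bar n\to0$ with $r\ne0$, we get $T^\dagger T\to1$ and the theorem does not apply.
The restriction is physical, in line with the special role of squeezed detectors in Refs.~\cite{Bao2,Miyauchi}.
If the source is in the same squeezed vacuum as the detector, the beam splitter leaves the detector unchanged.
With any coherent source, the overlap of Gaussian states shows that the detector is found in its initial state with probability at most
\begin{align}
\big[1+\eta(2-\eta)\sinh^2r\big]^{-1/2}\,.
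\end{align}
A number of shots of order $1/(\eta\sinh^2r)$ then suffices to exclude all classical sources.

\subsection{Comparison with naive computation}\label{sec:naive}
The obvious classical substitute for $\hat\rho$ draws $\beta$ from the Husimi density $\langle\beta|\hat\rho|\beta\rangle/\pi^M$.
This multiplies $\chi_\rho(\zeta)$ by $e^{-|\zeta|^2}$, and so adds Gaussian noise of covariance $TT^\dagger$ to the output.
Even for a vacuum source, the fidelity with the true output is only $1/\det(I+TT^\dagger)$, which decays on the scale $\etot\sim1$.
The substitute fails after $1/\eta$ modes.

No other measurement of the source does better.
Take $T=\sqrt\eta\,I$, and suppose that $\beta$ in \eqref{eq:main1} is the outcome of a fixed measurement on $\hat\rho$.
For a coherent source $|\beta_0\rangle$ the output is pure.
This forces $\hat\tau$ to be the coherent state of amplitude $\sqrt\eta\,(\beta_0-\beta)$.
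Every measurement on $M$ modes satisfies $\sup_{\beta_0}\Ex|\beta-\beta_0|^2\ge M$~\cite{YL,Holevo}.
The worst-case residual number is then at least $M\eta$, to be compared with $M\eta^2$ in \eqref{eq:sharp}.
The second power of $\eta$ thus requires a distribution of $\beta$ that is adapted to the source state.

\section{Application to tests of nonclassicality}\label{sec:app}
Let $\hat\sigma=\Ex[|\beta\rangle\langle\beta|]$ be the classical source defined by the amplitudes in \eqref{eq:main1}.
Convexity of $d$, together with \eqref{eq:vac}, \eqref{eq:main2} and \eqref{eq:factor}, gives
\begin{align}
d\big(\cE(\hat\rho),\cE(\hat\sigma)\big)\le\Ex\sqrt{\tr N(\hat\tau)}\le\sqrt{\frac{\emax\,\etot}{1-3\emax}}\,.
\label{eq:trace}
\end{align}
The same $\hat\sigma$ serves for every measurement on the readout modes, including adaptive and collective ones.
The detector and its noise are identical in the two states.
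For $M$ equal efficiencies, the bound is $\eta\sqrt{M/(1-3\eta)}$.

The representation remains useful when the right-hand side of \eqref{eq:trace} exceeds one.
Let $\emax<1/6$, and apply the theorem to $\sqrt2\,T$.
The resulting pairs $(\beta,\hat\tau')$ satisfy
\begin{align}
\Ex\big[\tr N(\hat\tau')\big]\le\frac{4\emax\etot}{1-6\emax}\,.
\end{align}
Since $\cL_T=\cL_{1/\sqrt2}\circ\cL_{\sqrt2T}$, they give a representation \eqref{eq:main1} with $\hat\tau=\cL_{1/\sqrt2}(\hat\tau')$.
Let $\hat\sigma'$ be the classical source with these amplitudes.
Concavity of $\sqrt F$, \eqref{eq:half} and Jensen's inequality yield
\begin{align}
\sqrt{F\big(\cE(\hat\rho),\cE(\hat\sigma')\big)}\ge\Ex\sqrt{\Tr\big(\hat\tau'2^{-\hat n}\big)}\ge2^{-\Ex[\tr N(\hat\tau')]/2}\,.
\end{align}
Hence
\begin{align}
F\big(\cE(\hat\rho),\cE(\hat\sigma')\big)\ge\exp\left(-\frac{\emax\,\etot\ln16}{1-6\emax}\right)\,.
\label{eq:fid}
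\end{align}

Consider now any test that declares the source classical or nonclassical.
Let $p_{\rm false}$ be its largest probability of a false claim over all classical sources, and $p_{\rm miss}$ its probability of missing $\hat\rho$.
For each classical source, $p_{\rm false}+p_{\rm miss}\ge1-d\ge1-\sqrt{1-F}\ge F/2$.
Therefore
\begin{align}
p_{\rm false}+p_{\rm miss}\ge\max\left\{1-\sqrt{\frac{\emax\etot}{1-3\emax}}\,,\ \frac12\exp\left(-\frac{\emax\etot\ln16}{1-6\emax}\right)\right\}\,.
\label{eq:lower}
\end{align}

An exponent of this order is reached by photon counting.
Take a passive detector at zero temperature and the source of section~\ref{sec:fock}.
From the counts $n_j$, form
\begin{align}
Y=\prod_jY_j(n_j)\,,\qquad Y_j(0)=1\,,\quad Y_j(1)=\frac1{1-\eta_j}\,,\quad Y_j(n\ge2)=0\,.
\end{align}
A coherent source gives independent Poisson counts.
If $n_j$ has mean $\mu$, the mean of $Y_j$ is $e^{-\mu}[1+\mu/(1-\eta_j)]$, which is largest at $\mu=\eta_j$.
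Thus
\begin{align}
\langle Y\rangle&\le Y_+=\prod_j\frac{e^{-\eta_j}}{1-\eta_j}&&\text{for every classical source,}\notag\\
\langle Y^{-1}\rangle&=Y_-=\prod_j(1-\eta_j^2)&&\text{for the single quanta.}
\end{align}
Declare the source nonclassical when $Y\ge\sqrt{Y_+/Y_-}$.
By Markov's inequality, each error probability is at most $\sqrt{Y_+Y_-}=\prod_j[(1+\eta_j)e^{-\eta_j}]^{1/2}$.
Using $\ln(1+x)-x\le-x^2/2+x^3/3$, we obtain
\begin{align}
p_{\rm false}+p_{\rm miss}\le2\exp\Big[-\frac14\Big(1-\frac23\emax\Big)\sum_j\eta_j^2\Big]\,.
\label{eq:upper}
\end{align}
For equal small efficiencies and $M\eta^2\gg1$, \eqref{eq:lower} and \eqref{eq:upper} show that the least error over all sources and tests is $\exp[-\Theta(M\eta^2)]$.
Entanglement in the source and joint measurements can improve the exponent by at most a constant factor.

\subsection{Dark-matter axion detection}
We describe a continuously monitored haloscope by the usual three-port model in the rotating-wave approximation~\cite{Malnou}, with thermal or vacuum detector inputs.
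The cavity couples to the readout line, to internal loss and to the axion field at rates $\kappa_m$, $\kappa_l$ and $\kappa_a$, with sum $\kappa$.
The conversion efficiency at detuning $\delta$ is
\begin{align}
\eta(\delta)=\frac{\kappa_a\kappa_m}{\delta^2+\kappa^2/4}\,,\qquad \eta_0=\eta(0)=\frac{4\kappa_a\kappa_m}{\kappa^2}\,.
\end{align}
Take any finite set of orthonormal output wave packets inside an observation window of length $t_{\rm obs}$.
Then $TT^\dagger$ is the restriction to these packets of the non-negative integral operator with kernel
\begin{align}
\int\frac{d\delta}{2\pi}\,\eta(\delta)\,e^{-i\delta(t-t')}=\frac{\eta_0\kappa}4\,e^{-\kappa|t-t'|/2}\,,\qquad 0\le t,t'\le t_{\rm obs}\,.
\label{eq:kernel}
\end{align}
Its norm is at most $\eta_0$ and its trace is $\eta_0\kappa t_{\rm obs}/4$.
Whatever packets are chosen, \eqref{eq:trace} gives
\begin{align}
d\big(\cE(\hat\rho),\cE(\hat\sigma)\big)\le\frac{\eta_0}2\sqrt{\frac{\kappa t_{\rm obs}}{1-3\eta_0}}\,.
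\label{eq:halo}
\end{align}
This requires no stationarity, no finite coherence time and no independence between shots.
It holds at every temperature, including zero, where the washing out by thermal noise discussed in Ref.~\cite{Bao1} is absent.

The time scale in \eqref{eq:halo} is the right one.
Integrating the square of \eqref{eq:kernel} gives $\sum_j\eta_j^2\simeq\eta_0^2\kappa t_{\rm obs}/8$ for $\kappa t_{\rm obs}\gg1$.
At zero temperature, the test \eqref{eq:upper} therefore succeeds once $t_{\rm obs}\gg1/(\eta_0^2\kappa)$.

For orientation, take $\kappa=10^6\,{\rm s}^{-1}$ and $\eta_0=10^{-21}$, the order of the efficiency quoted in Ref.~\cite{Bao2}.
After one year, no event probability differs from that of a classical source by more than $3\times10^{-15}$.
The bound reaches one only after $4\times10^{36}\,$s.
Conversely, a one-year run needs $\eta_0\gtrsim4\times10^{-7}$ for the bound to reach one.
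The naive ensemble of section~\ref{sec:naive} would already fail at $\eta_0\sim10^{-13}$.

The probability density of Ref.~\cite{BKM} also extends to quantum sources.
For invertible $\mathcal N$, the state $\cE(\hat\sigma)$ is the mixture of coherent states $|\gamma\rangle$ with density
\begin{align}
p(\gamma)=\frac1{\pi^m\det\mathcal N}\,\Ex\Big[\exp\big(-(\gamma-T\beta)^\dagger\mathcal N^{-1}(\gamma-T\beta)\big)\Big]\,.
\end{align}
A simulation that samples this density reproduces the distribution of the whole measurement record within the total variation distance \eqref{eq:halo}.

\section{Conclusions}\label{sec:concl}
We extended the generalized Glauber theorem from a classical drive to a quantized source in an arbitrary state.
The state of a linear detector is an exact mixture of displaced states, and the residual occupation is bounded by $\emax TT^\dagger/(1-3\emax)$.
For equal efficiencies the bound is optimal to leading order.
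It makes the $1/\eta^2$ cost of observing nonclassical axions or gravitons with a passive detector a theorem for all source states and all measurements of the output.

The result has limits.
The detector must be linear and start in a Gaussian state, and the efficiency \eqref{eq:T} must be below $1/3$; section~\ref{sec:sqdet} shows that a pure squeezed detector escapes the quadratic law.
For a general non-Gaussian source we proved that the distribution of amplitudes exists, but gave no efficient way to compute it.
For unequal efficiencies our upper and lower bounds on the residual number involve $\emax\etot$ and $\sum_j\eta_j^2$, which differ by a factor of two for a Lorentzian response.
Closing this gap, and finding the exact constant in the error exponent, remain open.

\appendix

\section{Product vector of largest overlap}\label{sec:overlap}
We prove \eqref{eq:first} and \eqref{eq:second}.
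These are the optimality conditions on which the method of Ref.~\cite{JWX} rests.
By the choice of $v$ and the normalization of $\Psi$,
\begin{align}
|\langle w^{\otimes K}|\Psi\rangle|\le\|w\|^K
\label{eq:max}
\end{align}
for all $w\in\cH$.
The same holds for every Fock vector $w$, since projecting $w$ onto $\cH$ leaves the overlap unchanged and does not increase the norm.

Put $w=v+zx$, with $x$ orthogonal to $v$ and $z$ a small complex number.
Since $\Psi$ is symmetric, \eqref{eq:max} reads
\begin{align}
&\Big|1+Kz^*\langle x\otimes v^{\otimes(K-1)}|\Psi\rangle+\frac{K(K-1)}2z^{*2}B(x,x)+O(|z|^3)\Big|\notag\\
&\qquad\le1+\frac K2|z|^2\|x\|^2+O(|z|^4)\,.
\end{align}
The phase of $z$ is arbitrary, so the linear term must vanish, which is \eqref{eq:first}.
Choosing the phase to make the quadratic term non-negative then gives
\begin{align}
|B(x,x)|\le\frac{\|x\|^2}{K-1}\,.
\end{align}
The form $B$ is symmetric, so $4B(x,y)=B(x+y,x+y)-B(x-y,x-y)$.
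The parallelogram identity yields
\begin{align}
|B(x,y)|\le\frac{\|x\|^2+\|y\|^2}{2(K-1)}\,.
\end{align}
Replacing $x$ by $\sqrt{K-1}\,x$ and $y$ by $y/\sqrt{K-1}$ leaves the left-hand side unchanged and gives \eqref{eq:second}.

\section{Removal of the cutoff}\label{sec:cutoff}
Let $\hat\rho$ be any state of $M$ modes, and let $\hat\Pi_n$ project onto at most $n$ quanta.
The normalized states proportional to $\hat\Pi_n\hat\rho\hat\Pi_n$ converge to $\hat\rho$ in trace norm.
Their outputs $\hat\rho_{K,n}$ therefore converge to $\hat\rho_K$.
For each large $n$, \eqref{eq:uniform} provides a probability measure $P_n$ on pairs $(\alpha,u)$.
These pairs lie in the product of $\mathbb C^M$ with the unit sphere of Fock space, a complete separable metric space.

We first show that the family $\{P_n\}$ is tight.
Fix $\theta>0$, and let $\mathcal K$ be the set of unit vectors with $\langle u|\hat n|u\rangle\le M\epsilon_K/\theta$.
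It is compact in norm, because it is closed, each $\hat\Pi_L$ has finite rank, and $\|(1-\hat\Pi_L)u\|^2\le M\epsilon_K/(\theta L)$ on $\mathcal K$.
Markov's inequality and \eqref{eq:uniform} give $P_n(u\notin\mathcal K)\le\theta$.

Since the sequence $\hat\rho_{K,n}$ converges, there is an $L$ with $\Tr(\hat\Pi_L\hat\rho_{K,n})\ge1-\theta$ for all $n$.
The operator $\hat D(\alpha)$ tends weakly to zero as $|\alpha|\to\infty$.
As $\hat\Pi_L$ has finite rank and $\mathcal K$ is compact, there is an $A$ such that $\|\hat\Pi_L\hat D(\alpha)u\|^2\le1/2$ for $|\alpha|>A$ and $u\in\mathcal K$.
Taking the expectation value of $1-\hat\Pi_L$ in \eqref{eq:uniform} gives $P_n(|\alpha|>A,\ u\in\mathcal K)\le2\theta$.
The compact set $\{|\alpha|\le A\}\times\mathcal K$ thus has probability at least $1-3\theta$ for every $n$.

By Prokhorov's theorem~\cite{Billingsley}, a subsequence of $P_n$ converges weakly to a probability measure $P$.
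For any bounded operator $\hat Q$, the function $\langle u|\hat D^\dagger(\alpha)\hat Q\hat D(\alpha)|u\rangle$ is bounded and continuous.
The equality in \eqref{eq:uniform} therefore passes to the limit.
For each $\zeta\in\mathbb C^M$, the function $\zeta^\dagger N(|u\rangle\langle u|)\zeta$ is the expectation value of a non-negative self-adjoint operator, and so is non-negative and lower semicontinuous in $u$.
Its average under $P$ is at most the lower limit of its averages under $P_n$, which is at most $\epsilon_K|\zeta|^2$.
The inequality in \eqref{eq:uniform} thus holds for $P$ as well.

\end{document}
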